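\documentclass[12pt]{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\Leb}[1]{L^{#1}(\Omega)}
\newcommand{\Hz}{H^{1}_{0}(\Omega)}
\newcommand{\Wz}[1]{W^{1,#1}_{0}(\Omega)}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemma}[theo]{\sc Lemma}
\newtheorem{prop}[theo]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{\sc Remark}

\begin{document}

\title[A short existence proof for $W^{1,1}_0$ solutions]{Degenerate elliptic problems with $W^{1,1}_{0}(\Omega)$ solutions: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boccardo, Croce and Orsina showed that a nonlinear elliptic equation with degenerate coercivity has a distributional solution in $\Wz1$ for a source of borderline summability. We give a short proof of their theorem, based on one a priori estimate and on Minty's monotonicity argument. It needs neither equiintegrability nor pointwise convergence of the gradients, and the truncations only have to converge weakly.
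\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This note concerns the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
\displaystyle -\dive\bigg(\frac{a(x,\nabla u)}{(1+|u|)^\gamma}\bigg)+u=f & \text{in $\Omega$,}\\[2mm]
u=0 & \text{on $\partial\Omega$.}
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N>2$, is open and bounded, and $\gamma>0$. The field $a:\Omega\times\R^N\to\R^N$ is measurable in the first variable and continuous in the second. We assume that, for some $\alpha,\beta>0$, almost every $x$ and all $\xi\neq\eta$,
\begin{gather}
a(x,\xi)\cdot\xi\geq\alpha|\xi|^2,\label{ell}\\
|a(x,\xi)|\leq\beta|\xi|,\label{bdd}\\
[a(x,\xi)-a(x,\eta)]\cdot(\xi-\eta)>0.\label{mon}
\end{gather}
Throughout, we write
$$
m=\frac{\gamma+2}{2}>1,\qquad b(s)=\frac1{(1+|s|)^\gamma}.
$$

Since $b$ vanishes at infinity, the operator in \eqref{P} is not coercive on $\Hz$, and the theory of Leray and Lions \cite{LL} does not apply directly. The equation without the term $u$ is studied in \cite{BDO} and \cite{ABFOT}. The effect of that term is the subject of \cite{BB} and \cite{C}. For $a$ linear in $\xi$, $\gamma>1$ and $f\in\Leb r$, these two papers provide
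\begin{enumerate}
\item[i)] a solution in $\Hz$ when $r\geq 2m$;
\item[ii)] a distributional solution in $\Wz{r/m}$ when $m<r<2m$;
\item[iii)] an entropy solution, in the sense of \cite{B6}, when $1\leq r\leq m$.
\end{enumerate}
The main theorem of Boccardo, Croce and Orsina \cite{BCO} settles the endpoint $r=m$, for nonlinear $a$ and every $\gamma>0$: \emph{if $f\in\Leb m$, then \eqref{P} has a distributional solution in $\Wz1\cap\Leb m$.}

Their proof shows that approximate solutions $u_n$ converge strongly in $\Wz1$. Estimates on the sets $\{|u_n|\geq k\}$ give equiintegrability of the gradients. Strong $\Hz$ convergence of the truncations, proved by the method of \cite{LP}, gives almost everywhere convergence of the gradients. For a linear principal part and $\gamma=2$, a simpler proof is given in \cite{BCO2}. It avoids the second step but keeps the first, which is followed by the Dunford--Pettis theorem. That scheme is applied to related problems in \cite{BCO3} and \cite{BC}.

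We prove the full nonlinear theorem without either step. The reasons are the following.
\begin{enumerate}
\item[A.] A mere bound on $u_n$ in $\Wz1$ puts the limit $u$ in $\Wz1$, because the truncations of $u$ are already Sobolev functions. One global estimate is therefore enough.
\item[B.] Once $\nabla u$ is known to be integrable, Minty's argument gives the equation directly. We compare $u_n$ with a truncation of $u$ perturbed by a Lipschitz function. In the limit, the resulting integrand grows only linearly in $|\nabla u|$, so dominated convergence removes the truncation.
\end{enumerate}

The tools are known. The a priori estimate is the global case of those in \cite{BCO}, and we obtain it with a customary test function (see for instance \cite{BC}). Recovering a gradient from the gradients of the truncations goes back to \cite{B6}. The combination of Minty's argument \cite{M} with truncated test functions is the $L^1$ version of Minty's lemma, due to Boccardo and Orsina \cite{BO} and used again by Boccardo \cite{B}. Those papers construct solutions of entropy type for coercive operators, and B is an adaptation of their idea. The contribution of this note is the observation that A and B replace all the strong compactness arguments of \cite{BCO}.

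Section 2 contains the whole existence proof. Besides textbook facts on Lebesgue and Sobolev spaces, it quotes only the Leray--Lions theorem for coercive problems, which is also the starting point of \cite{BCO}. Section 3 is not needed for existence. It shows that the uniqueness and convergence statements which accompany the theorem in \cite{BCO} can be recovered afterwards. We do not discuss the separate result of \cite{BCO} on measure data.

\section{Existence of a solution in $\Wz1$}

We prove the following statement, which is Theorem 2.1 of \cite{BCO}.

\begin{theo}\label{main}
Assume \eqref{ell}--\eqref{mon}. For every $\gamma>0$ and $f\in\Leb m$, where $m=\frac{\gamma+2}2$, there is $u\in\Wz1\cap\Leb m$ such that
\begin{equation}\label{weak}
\io b(u)\,a(x,\nabla u)\cdot\nabla\vp=\io(f-u)\,\vp
\qquad\text{for all $\vp\in\Wz\infty$.}
\end{equation}
\end{theo}

Of the test functions $\vp$ we only use that they belong to $\Hz$ and that $\vp$ and $\nabla\vp$ are bounded. Let $T_k(s)=\max(-k,\min(s,k))$. Recall that $T_k$ maps $\Wz p$ into itself for $1\leq p<\infty$, with $\nabla T_k(v)=\chi_{\{|v|<k\}}\nabla v$ almost everywhere.

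We use the following case of the theorem of Leray and Lions \cite{LL}. \emph{If $a$ satisfies \eqref{ell}--\eqref{mon}, if $\rho:\R\to\R$ is continuous and lies between two positive constants, and if $g\in\Leb2$, then the equation
$$
-\dive\big(\rho(v)\,a(x,\nabla v)\big)+v=g
$$
has a weak solution $v\in\Hz$.}

The approximation is that of \cite{BB} and \cite{BCO}. Take
\begin{equation}\label{fn}
f_n\in\Leb\infty,\qquad |f_n|\leq|f|,\qquad f_n\to f\ \text{ in $\Leb1$,}
\end{equation}
for example $f_n=T_n(f)$. Put $M=\|f_n\|_{\infty}$, and let $u_n$ be a solution for $\rho=b\circ T_M$ and $g=f_n$. With the test function $u_n-T_M(u_n)$ the principal term is nonnegative, so that
$$
\io\big(u_n-T_M(u_n)\big)^2\leq\io(u_n-f_n)\big(u_n-T_M(u_n)\big)\leq0.
$$
Hence $|u_n|\leq M$, and $u_n\in\Hz\cap\Leb\infty$ satisfies
\begin{equation}\label{Pn}
\io b(u_n)\,a(x,\nabla u_n)\cdot\nabla v=\io(f_n-u_n)\,v
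\qquad\text{for all $v\in\Hz$.}
\end{equation}

\begin{lemma}\label{estimate}
There is a constant $C$, independent of $n$, such that
\begin{equation}\label{est}
\io\bigg[\frac{|\nabla u_n|^2}{(1+|u_n|)^m}+(1+|u_n|)^m\bigg]\leq C.
\end{equation}
\end{lemma}

\begin{proof}
The function $J(s)=\frac1m[(1+|s|)^m-1]-|s|$ is even, convex and $C^2$, with $J(0)=J'(0)=0$. The value of $m$ is exactly the one for which
$$
b(s)J''(s)=(m-1)(1+|s|)^{m-2-\gamma}=\frac{m-1}{(1+|s|)^{m}}.
$$
Since $u_n$ is bounded, we may take $v=J'(u_n)$ in \eqref{Pn}. By \eqref{ell} and convexity,
$$
\alpha(m-1)\io\frac{|\nabla u_n|^2}{(1+|u_n|)^m}
\leq\io(f_n-u_n)J'(u_n)\leq\io J(f_n)-\io J(u_n).
$$
This gives \eqref{est}, because $J(f_n)\leq(1+|f|)^m\in\Leb1$ and, as $m>1$, we have $(1+|s|)^m\leq c\,(1+J(s))$ with $c=c(m)$.
\end{proof}

\begin{lemma}\label{limit}
There is $u\in\Wz1\cap\Leb m$ such that, along a subsequence, $u_n\to u$ in $\Leb1$ and almost everywhere, and $T_k(u_n)\rightharpoonup T_k(u)$ weakly in $\Hz$ for every $k>0$.
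\end{lemma}

\begin{proof}
The integrand in \eqref{est} is at least $2|\nabla u_n|$, so $\io|\nabla u_n|\leq C$. By Rellich's theorem a subsequence converges in $\Leb1$ and almost everywhere to some $u$, and $u\in\Leb m$ by Fatou's lemma.

By \eqref{est} we also have $\io|\nabla T_k(u_n)|^2\leq C(1+k)^m$. Hence $T_k(u)\in\Hz$ and $T_k(u_n)\rightharpoonup T_k(u)$ in $\Hz$. By weak lower semicontinuity,
$$
I_k:=\io|\nabla T_k(u)|\leq\liminf_{n\to\infty}\io|\nabla T_k(u_n)|\leq C.
$$
For $h>k$ we have $\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla T_h(u)$, and so
$$
\io|\nabla T_h(u)-\nabla T_k(u)|=I_h-I_k.
$$
Thus $I_k$ is nondecreasing and bounded, hence convergent, and the same identity shows that $\{T_k(u)\}_{k\in\mathbb N}$ is a Cauchy sequence in $\Wz1$. It tends to $u$ in $\Leb1$, so $u\in\Wz1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ and the subsequence from Lemma \ref{limit}. Fix $\vp\in\Wz\infty$ with $\|\vp\|_\infty<1$, and set
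$$
w_k=T_k(u)-\vp\in\Hz.
$$
We choose $v=T_1(u_n-w_k)$ in \eqref{Pn}. At almost every point $\nabla v$ is either $\nabla u_n-\nabla w_k$ or zero, so \eqref{mon} gives
\begin{equation}\label{minty-n}
\io b(u_n)\,a(x,\nabla w_k)\cdot\nabla T_1(u_n-w_k)\leq\io(f_n-u_n)\,T_1(u_n-w_k).
\end{equation}

\emph{Step 1: $n\to\infty$.} Since $|w_k|\leq k+1$, we have
$$
T_1(u_n-w_k)=T_1\big(T_{k+2}(u_n)-w_k\big).
$$
These functions are therefore bounded in $\Hz$. They converge to $T_1(u-w_k)$ almost everywhere, hence weakly in $\Hz$. Moreover, $b(u_n)\,a(x,\nabla w_k)\to b(u)\,a(x,\nabla w_k)$ strongly in $(\Leb2)^N$ by dominated convergence, and $f_n-u_n\to f-u$ in $\Leb1$. As $|T_1|\leq1$, both sides of \eqref{minty-n} converge, and
\begin{equation}\label{minty-k}
\io b(u)\,a(x,\nabla w_k)\cdot\nabla T_1(u-w_k)\leq\io(f-u)\,T_1(u-w_k).
\end{equation}

\emph{Step 2: $k\to\infty$.} Almost everywhere on $\{|u|<k\}$,
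$$
\nabla w_k=\nabla u-\nabla\vp,\qquad T_1(u-w_k)=\vp,\qquad\nabla T_1(u-w_k)=\nabla\vp.
$$
Almost everywhere on $\{|u|\geq k\}$,
$$
\nabla w_k=-\nabla\vp,\qquad|\nabla T_1(u-w_k)|\leq|\nabla u|+|\nabla\vp|.
$$
On both sets, by \eqref{bdd} and $b\leq1$, the integrand on the left of \eqref{minty-k} is bounded in absolute value by
\begin{equation}\label{dom}
\beta\,|\nabla\vp|\,\big(|\nabla u|+|\nabla\vp|\big),
\end{equation}
which is integrable because $u\in\Wz1$. The integrand on the right is bounded by $|f-u|$. The sets $\{|u|<k\}$ increase to $\Omega$ up to a null set, so dominated convergence yields
\begin{equation}\label{minty}
\io b(u)\,a(x,\nabla u-\nabla\vp)\cdot\nabla\vp\leq\io(f-u)\,\vp.
\end{equation}

\emph{Step 3: conclusion.} Given any $\vp\in\Wz\infty$, apply \eqref{minty} to $t\vp$ with $t>0$ small, divide by $t$, and let $t\to0$. Since $a(x,\cdot)$ is continuous and \eqref{dom} is again a dominating function,
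$$
\io b(u)\,a(x,\nabla u)\cdot\nabla\vp\leq\io(f-u)\,\vp.
$$
The same inequality holds for $-\vp$, and \eqref{weak} follows.
\end{proof}

\begin{remark}
Once the $u_n$ are constructed, the argument uses only the nonstrict form of \eqref{mon}. The dimension and the product structure play no role: $b(s)\,a(x,\xi)$ may be replaced by any Carath\'eodory field $A(x,s,\xi)$ which is monotone in $\xi$ and satisfies $A\cdot\xi\geq\alpha\, b(s)|\xi|^2$ and $|A|\leq\beta|\xi|$.
\end{remark}

\section{Uniqueness and convergence of the approximations}

Call $u$ a \emph{solution obtained by approximation} with datum $f\in\Leb m$ if it is the $\Leb1$ limit of solutions $u_n\in\Hz\cap\Leb\infty$ of \eqref{Pn}, for some $f_n$ as in \eqref{fn}. Section 2 shows that such a $u$ exists, and that every such $u$ has the properties stated in Theorem \ref{main}.

The comparison argument below is that of \cite[Theorem 3.1]{BCO}. We include it to show that convergence in $\Leb1$ is all it requires.

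\begin{prop}\label{unique}
If $u$ and $z$ are solutions obtained by approximation with data $f,g\in\Leb m$, then
$$
\io(u-z)^+\leq\io(f-g)^+.
$$
Consequently $\|u-z\|_{1}\leq\|f-g\|_{1}$, and $f\leq g$ implies $u\leq z$. In particular, each datum has exactly one solution obtained by approximation.
\end{prop}

\begin{proof}
Let $u_n$ and $z_n$ be the approximations, with data $f_n$ and $g_n$. Subtract their equations and test with $v_h=\frac1hT_h((u_n-z_n)^+)$. By \eqref{mon}, \eqref{bdd} and $|b(s)-b(t)|\leq\gamma|s-t|$,
$$
\io(u_n-z_n)\,v_h\leq\io(f_n-g_n)^+
+\beta\gamma\int_{\{0<u_n-z_n<h\}}|\nabla z_n|\,|\nabla(u_n-z_n)|.
$$
As $h\to0$, the last integral tends to zero and the first tends to $\io(u_n-z_n)^+$. Now let $n\to\infty$.
\end{proof}

Finally, the term discarded in \eqref{minty-n} gives back the strong convergence proved in \cite[Lemma 2.10]{BCO}.

\begin{prop}
Let $f_n$ satisfy \eqref{fn}, let $u_n\in\Hz\cap\Leb\infty$ solve \eqref{Pn}, and let $u$ be the solution obtained by approximation with datum $f$. Then $u_n\to u$ strongly in $\Wz1$ and in $\Leb m$.
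\end{prop}

\begin{proof}
By Proposition \ref{unique}, it suffices to show that every subsequence as in Lemma \ref{limit} has a further subsequence which converges strongly.

Let $G_k(s)=s-T_k(s)$. The function $J\circ G_k$ is even and convex, with derivative $J'\circ G_k$. Testing \eqref{Pn} with $J'(G_k(u_n))$ gives, as in Lemma \ref{estimate},
$$
\io J(G_k(u_n))\leq\io J(G_k(f)),
$$
and the right hand side tends to zero as $k\to\infty$. Since
$$
|s|^m\leq2^m\big(k^m+c+c\,J(G_k(s))\big),
$$
the functions $|u_n|^m$ are equiintegrable. So are the gradients, because \eqref{est} implies $\big(\int_E|\nabla u_n|\big)^2\leq C\int_E(1+|u_n|)^m$ for every measurable $E\subset\Omega$. By Vitali's theorem, it remains to find a subsequence along which $\nabla u_n\to\nabla u$ almost everywhere.

Set $d(x,\xi)=[a(x,\xi)-a(x,\nabla u(x))]\cdot(\xi-\nabla u(x))$ and
$$
D_n=\chi_{\{|u_n-u|<1\}}\,b(u_n)\,d(x,\nabla u_n)\geq0.
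$$
For $\vp=0$, the right hand side of \eqref{minty-n} exceeds the left by at least $\int_{\{|u|<k\}}D_n$, while the left hand side of \eqref{minty-k} vanishes by \eqref{dom}. Thus Step 1 gives, for $j\leq k$,
$$
\limsup_{n\to\infty}\int_{\{|u|<j\}}D_n\leq\io(f-u)\,T_1(G_k(u))\leq\int_{\{|u|>k\}}|f-u|.
$$
Letting $k\to\infty$, we see that $D_n\to0$ in $L^1(\{|u|<j\})$ for every $j$. Since $u_n\to u$ almost everywhere, a diagonal subsequence satisfies $d(x,\nabla u_n(x))\to0$ for almost every $x$. By \eqref{mon} and continuity, $d(x,\cdot)$ is nondecreasing along rays issuing from $\nabla u(x)$ and has a positive minimum on each sphere centred there. Hence $\nabla u_n(x)\to\nabla u(x)$.
\end{proof}

\end{document}
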